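\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,array}

\title{Sharp Limits on the ``Mystery'' of Contextual Mass\\ in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
In general relativity the same matter has a proper mass $M_p$, measured inside it, and a different dynamic mass $M$, measured by orbits around it. Stuckey, McDevitt, and Silberstein identify this ``contextuality of mass'' as the ``mystery'' belonging to the gravitational constant $G$. In this essay, we determine how large it can be for a static spherical body with nonnegative density and radial pressure. We prove $M_p^3<M^2(M_p+2\Sigma)$, where $\Sigma$ is the integrated trace of the stress. For free particles the possible values of $M_p/M$ are exactly the interval $(1,\sqrt3)$, and the binding energy is less than $1-\sqrt{8/9}\approx5.72\%$ of the rest mass, whatever the distribution of orbits. Under the dominant energy condition the possible values are exactly $(1,\sqrt5)$. Einstein clusters approach all of these limits. For perfect fluids we prove $M_p\le2M$, without claiming that this constant is optimal. If radial tension is allowed, the ratio is unbounded even under the dominant energy condition.
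\end{abstract}

\clearpage

Students of general relativity (GR) learn early that a star weighs less than the sum of its parts. Observers stationed throughout the star who add up what they find obtain its ``proper mass'' $M_p$, while an observer who times a distant satellite obtains its smaller ``dynamic mass'' $M$ \cite{wald}. Stuckey, McDevitt, and Silberstein \cite{sms} call this the contextuality of mass. They read it as the result of ``no preferred reference frame'' (NPRF) applied to $G$, in parallel with length contraction for the speed of light $c$ and entanglement for Planck's constant $h$. Their examples are the static star and a ball of closed Friedmann-Lema\^itre-Robertson-Walker (FLRW) dust cut off at radial coordinate $\chi_o$, for which
\begin{equation}
\frac{M_p}{M}=\frac{3\left(2\chi_o-\sin2\chi_o\right)}{4\sin^3\chi_o}. \label{flrw}
\end{equation}

The quantum ``mystery'' in this comparison has an exact size, the Tsirelson bound $2\sqrt2$ \cite{tsirelson}. The two examples supply no such number for the gravitational one. Indeed, Eq.~(\ref{flrw}) diverges as $\chi_o\to\pi$. But the dust ball collapses, so we may still ask how far apart the two masses can be for matter that holds itself up.

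Earlier work bounds the difference from below. Bizo\'n, Malec, and \'O Murchadha \cite{bmom} did so in terms of the proper radius of the body, and Karkowski and Malec \cite{km} in terms of its areal radius. Comparing fluid stars of given mass and radius, the latter write (their $M_S/m_{TB}$ is our $M_p/M$):
\begin{quote}
Constant density stars are the most economic configurations in the sense that they minimize the ratio $M_S/m_{TB}$ \ldots
\end{quote}
The sharp upper bounds in the literature concern another quantity, the compactness $2m/r$, where $m$ is the dynamic mass within areal radius $r$ and $G=c=1$. Andr\'easson explains its interest \cite{andreasson}:
\begin{quote}
A bound on $2M/R$ has also an immediate observational consequence since it limits the possible red shifts of spherically symmetric static objects.
\end{quote}
Write $\rho$ for the energy density, $p\ge0$ for the radial pressure, and $p_T$ for the tangential pressure. Extending Buchdahl's theorem \cite{buchdahl}, Andr\'easson proved $2m/r\le1-(1+2\Omega)^{-2}$ when $p+2p_T\le\Omega\rho$. Karageorgis and Stalker \cite{ks} found the limit $0.963$ when $0\le p,p_T\le\rho$, and proved Bondi's limit $12\sqrt2-16$ for perfect fluids \cite{bondi}. Since $dM_p=(1-2m/r)^{-1/2}dm$, these results bound $M_p/M$ by $1+2\Omega$, by about $5.2$, and by about $5.83$, respectively. They are the best general upper bounds known to us.

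Most recently, Andr\'easson and Riojas \cite{ar} proved a sharp \textit{lower} bound on the maximal compactness, and Lin and Wang \cite{lw} studied the maxima of the binding energy along families of collisionless equilibria. Here we maximize the mass ratio and the binding energy over all static spherical equilibria in a given class of matter. To our knowledge the resulting bounds, collected in Table~\ref{summary}, are new.

By a ``static body'' we mean a solution of Einstein's equations of the form
\[
ds^2=-N(r)^2dt^2+\frac{dr^2}{1-2m(r)/r}+r^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right)
\]
with $m(0)=0$ and $2m<r$ for $r>0$. We take $\rho\ge0$, $p$, and $p_T$ to be bounded and to vanish beyond some radius $R$, with $p$ locally Lipschitz for $r>0$ and $M=m(R)>0$. Einstein's equations are then
\begin{equation}
m'=4\pi r^2\rho,\qquad \frac{N'}{N}=\frac{m+4\pi r^3p}{r(r-2m)},\qquad p'=-(\rho+p)\frac{N'}{N}+\frac{2(p_T-p)}{r}, \label{tov}
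\end{equation}
holding almost everywhere. We assume no equation of state and no monotonicity of $\rho$. With $dV$ the proper volume element, the proper mass and the integrated stress are
\[
M_p=\int\rho\,dV,\qquad \Sigma=\int(p+2p_T)\,dV.
\]

Our claim is that \textit{every static body with $p\ge0$} satisfies
\begin{equation}
1<\frac{M_p}{M}<\sqrt{1+\frac{2\Sigma}{M_p}}. \label{main}
\end{equation}
In particular,
\begin{equation}
p+2p_T\le\Omega\rho\quad\Longrightarrow\quad M_p<\sqrt{1+2\Omega}\;M. \label{omega}
\end{equation}
If the body consists of free particles with total rest mass $M_0$, then
\begin{equation}
M_p<\sqrt3\,M\qquad\mbox{and}\qquad M>\sqrt{8/9}\;M_0. \label{gas}
\end{equation}
Further,
\begin{equation}
p_T\le\rho\quad\Longrightarrow\quad M_p<\sqrt5\,M, \label{dec}
\end{equation}
which covers the dominant energy condition $|p|,|p_T|\le\rho$. The bounds (\ref{main})--(\ref{dec}) are all sharp. Finally, for perfect fluids,
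\begin{equation}
p_T=p\quad\Longrightarrow\quad M_p\le2M. \label{fluid}
\end{equation}

To see this, introduce Bondi's dimensionless variables \cite{bondi,ks},
\[
x=\frac{2m}{r},\quad y=8\pi r^2p,\quad e=8\pi r^2\rho,\quad q=8\pi r^2p_T,
\]
and put $a=\sqrt{1-x}$ and $\kappa=1/a$. Then $e\,dr=2\,dm$ and $dM_p=\kappa\,dm$, so $\kappa$ is the local conversion factor between the two masses. Note that $\kappa^2x=\kappa^2-1$. Both $x$ and $y$ tend to zero at the center, and Eq.~(\ref{tov}) becomes
\begin{equation}
rx'=e-x,\qquad ry'=2q-\tfrac12\kappa^2(e+y)(x+y). \label{xy}
\end{equation}
Let $r_0\ge0$ be the largest radius at which $m=0$. Then $\kappa>1$ for $r>r_0$, which gives the familiar $M_p>M$. Also, $\kappa\to1$ as $r\downarrow r_0$ and every interval $(r_0,r_0+\delta)$ contains mass. Hence $\kappa$ is not constant almost everywhere with respect to $dm$.

Since $r\kappa'=\frac12\kappa^3(e-x)$, Eq.~(\ref{xy}) gives
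\begin{equation}
(r\kappa y)'=\kappa(y+2q)-\tfrac12\kappa^3\left(ex+2xy+y^2\right). \label{local}
\end{equation}
Integrate from $0$ to $R$. The left side contributes nothing, the first term on the right contributes $2\Sigma$, and $\frac12\kappa^3ex\,dr=(\kappa^3-\kappa)\,dm$. Thus
\begin{equation}
M_p+2\Sigma=\int\kappa^3\,dm+\frac12\int_0^R\kappa^3\,y\,(2x+y)\,dr. \label{virial}
\end{equation}
Virial identities of this kind have long been known \cite{bonazzola,gb,km}. What we exploit is that, for $y\ge0$, Eq.~(\ref{virial}) controls the third moment of $\kappa$, whose zeroth and first moments are the two masses. H\"older's inequality, which is strict because $\kappa$ is not constant, gives
\[
M_p^3=\left(\int\kappa\,dm\right)^3<M^2\int\kappa^3\,dm\le M^2\left(M_p+2\Sigma\right).
\]
This proves Eq.~(\ref{main}). Eq.~(\ref{omega}) follows, and needs its hypothesis only on average, i.e., $\Sigma\le\Omega M_p$.

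Now suppose the body consists of free particles, by which we mean that its stress-energy is purely kinetic. This includes collisionless star clusters, classical or degenerate ideal gases, and mixtures with radiation. Let particle $i$ have rest mass $\mu_i\ge0$, and let the local static observer assign it energy $E_i$ and speed $\beta_i$. The pressures are nonnegative, and the particle contributes $E_i$ to $M_p$ and $E_i\beta_i^2=E_i-\mu_i^2/E_i$ to $\Sigma$. With sums standing for integrals over any nonnegative distribution of particles, the Cauchy-Schwarz inequality gives
\[
M_0^2=\Big(\sum_i\mu_i\Big)^2\le\Big(\sum_iE_i\Big)\Big(\sum_i\frac{\mu_i^2}{E_i}\Big)=M_p\left(M_p-\Sigma\right).
\]
Eliminating $\Sigma$ from Eq.~(\ref{main}), we find $M_p^4<M^2(3M_p^2-2M_0^2)$. That is, the three masses obey
\begin{equation}
2\left(\frac{M_0}{M}\right)^2<\left(\frac{M_p}{M}\right)^2\left[3-\left(\frac{M_p}{M}\right)^2\right]. \label{three}
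\end{equation}
The right side must be positive and cannot exceed $9/4$. These two facts are the two statements in Eq.~(\ref{gas}).

The dominant energy condition takes more work, since Eq.~(\ref{omega}) with $\Omega=3$ gives only $\sqrt7$. We first recover a bound on $y$ that is implicit in \cite{ks}, using the functions
\[
W_j=\frac{1+ja^2+y}{2a},
\]
whose squares appear there up to a constant factor. From Eq.~(\ref{xy}) and $ra'=(x-e)/(2a)$ we obtain
\begin{equation}
4a\,rW_j'=4q-(j-1)(e-x)-\left(\frac{x+y}{a}\right)^2,\qquad \frac{x+y}{a}=2W_j-(j+1)a. \label{W}
\end{equation}
For $j=5$ and $q\le e$ this gives
\[
a\,rW_5'\le1-a^2-(W_5-3a)^2\le1-\frac{W_5^2}{10},
\]
where the last step is the Cauchy-Schwarz inequality applied to $W_5=3a+(W_5-3a)$. Since $W_5=3$ at the center, it never exceeds $\sqrt{10}$. Therefore
\begin{equation}
y=2aW_5-5a^2-1\le\frac{W_5^2}{5}-1\le1. \label{ybound}
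\end{equation}

Next, weight the virial identity by the continuously differentiable function
\[
\psi(x)=\begin{cases}4x(1-x),&0\le x\le\frac12,\\ 1,&\frac12\le x<1,\end{cases}
\]
whose derivative $\psi_x$ is nonnegative. Using Eq.~(\ref{local}) with $q\le e$ and discarding the $y^2$ term, we have
\[
(r\kappa y\psi)'\le\frac{e\kappa}{2}\Big[(5-\kappa^2)\psi+2y\psi_x\Big]+\kappa y\left[\frac{1-2x}{1-x}\,\psi-x\psi_x\right].
\]
The second bracket vanishes for $x\le\frac12$ and is negative for $x>\frac12$, which is the reason for this choice of $\psi$. Integrating and using Eq.~(\ref{ybound}), we get
\begin{equation}
0\le\int g\,dm,\qquad g=\kappa\Big[(5-\kappa^2)\psi+2\psi_x\Big]. \label{weighted}
\end{equation}
We compare $g$ with $10(\sqrt5-\kappa)$. For $x\ge\frac12$,
\[
10(\sqrt5-\kappa)-g=\kappa^3-15\kappa+10\sqrt5=(\kappa-\sqrt5)^2(\kappa+2\sqrt5)\ge0.
\]
For $x\le\frac12$ we have $g=\kappa(8-20x^2)$ and $a\ge1-\frac35x$. Since $10\sqrt5>22$,
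\[
10(\sqrt5-\kappa)-g=\kappa\left(10\sqrt5\,a-18+20x^2\right)>\kappa\left(20x^2-\tfrac{66}{5}x+4\right)>0,
\]
because the quadratic has negative discriminant. Some of the mass lies just outside $r_0$, where $x<\frac12$. So Eq.~(\ref{weighted}) implies $\int(\sqrt5-\kappa)\,dm>0$, which is Eq.~(\ref{dec}).

To see that these bounds cannot be improved, consider Einstein's clusters \cite{einstein}, which have $p=0$. Choose $0<x_*<1$ and $0<\delta<R$, and set
\[
x(r)=x_*\min\left(1,\,r^2/\delta^2\right)\quad\mbox{for }r\le R,
\]
with vacuum outside. The density is bounded and nonnegative, and Eq.~(\ref{xy}) is solved by
\begin{equation}
p=0,\qquad 2p_T=\tfrac12(\kappa^2-1)\,\rho. \label{cluster}
\end{equation}
We have $\kappa\le\kappa_*=(1-x_*)^{-1/2}$ everywhere, with equality on all but a fraction $\delta/R$ of the dynamic mass. As $\delta\to0$, therefore,
\[
\frac{M_p}{M}\to\kappa_*,\qquad 1+\frac{2\Sigma}{M_p}\to\kappa_*^2,
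\]
and Eq.~(\ref{main}) is saturated in the limit. By Eq.~(\ref{cluster}), these bodies satisfy $p+2p_T\le\Omega\rho$ when $\kappa_*^2\le1+2\Omega$, and they satisfy the dominant energy condition when $\kappa_*^2\le5$. So Eqs.~(\ref{omega}) and (\ref{dec}) are sharp.

When $\kappa_*^2<3$, the stress (\ref{cluster}) is that of free particles on randomly oriented circular geodesics, with $\beta^2=rN'/N=\frac12(\kappa^2-1)<1$. Then $dM_0=\sqrt{1-\beta^2}\,\kappa\,dm$, so
\[
2\left(\frac{M_0}{M}\right)^2\to\kappa_*^2\left(3-\kappa_*^2\right).
\]
The clusters thus approach equality in Eq.~(\ref{three}) for every $\kappa_*$ between $1$ and $\sqrt3$. Taking $\kappa_*^2\to3$ and $\kappa_*^2=\frac32$ shows that both constants in Eq.~(\ref{gas}) are sharp. Here we allow distributions concentrated on circular orbits. The inequalities also hold for smooth distribution functions, but we have not shown sharpness within that smaller class.

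At fixed $\delta$ and $R$, the ratio $M_p/M$ is continuous in $x_*$ and tends to $1$ as $x_*\to0$, so every intermediate value occurs. Consequently, the ranges of $M_p/M$ in our three classes are \textit{exactly} $(1,\sqrt{1+2\Omega})$, $(1,\sqrt3)$, and $(1,\sqrt5)$.

A perfect fluid cannot imitate these clusters, and Eq.~(\ref{fluid}) needs a different argument. Let $M_p(r)$ be the proper mass within radius $r$. Eq.~(\ref{xy}) gives
\begin{equation}
\big[M_p(r)-r(1-a)\big]'=L(a),\qquad L(a)=\frac{(1-a)^2}{2a}, \label{excess}
\end{equation}
an identity used in \cite{km} to bound $M_p$ from below. We will bound its right side from above by a total derivative. Put $W=W_1$, so that $W\ge\frac12(a+1/a)\ge1$, with $W\to1$ at the center and $W>1$ for $r>r_0$. With $q=y=2aW-1-a^2$, Eq.~(\ref{W}) reads $rW'=F(a,W)$, where
\begin{equation}
F=4W-2a-\frac{W^2+1}{a}=(W-1)(3-W)-\frac{(1-a)(W^2+1-2a)}{a}. \label{F}
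\end{equation}
The first form shows that $F$ increases with $a$ on $(0,1]$. The second shows that $rW'\le2(3-W)$ as long as $W<3$. Then $r^2(3-W)$ cannot decrease, so $W<3$ everywhere. Define $\alpha\in(0,1]$ by $W=\frac12(\alpha+1/\alpha)$, so that $a\ge\alpha>\frac16$, and set
\[
U(W)=\begin{cases}\alpha(1-\alpha),&1<W\le\frac54,\\[4pt] \dfrac{1}{4\sqrt7}\sqrt{\dfrac{3-W}{W-1}},&\frac54\le W<3.\end{cases}
\]
Both expressions equal $\frac14$ at $W=\frac54$, where $\alpha=\frac12$. Thus $U$ is positive and locally Lipschitz. We claim that, almost everywhere on $r>r_0$,
\begin{equation}
(rU)'=U+U_WF\ge L(a). \label{calibration}
\end{equation}

For $W<\frac54$ we have $U_W=2\alpha^2(2\alpha-1)/(1-\alpha^2)>0$ and $F(a,W)\ge F(\alpha,W)=-(1-\alpha^2)^2/(4\alpha^3)$. Since $L$ is decreasing on $(0,1]$,
\[
U+U_WF\ge\alpha(1-\alpha)-\frac{(2\alpha-1)(1-\alpha^2)}{2\alpha}=L(\alpha)\ge L(a).
\]
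For $W>\frac54$ we have $U_W=-U/[(W-1)(3-W)]$, so the second form in Eq.~(\ref{F}) gives
\[
U+U_WF=|U_W|\,\frac{(1-a)(W^2+1-2a)}{a}.
\]
Write $s=W-1$. Because $s(2-s)\le1$,
\[
|U_W|=\frac{1}{4\sqrt7\,s\sqrt{s(2-s)}}\ge\frac{1}{4\sqrt7\,s}.
\]
Because $1-a<\frac56$, $6s^2+10\ge15s$, and $\frac{27}{5}>2\sqrt7$,
\[
W^2+1-2a=2(1-a)+s^2+2s\ge(1-a)\,\frac{6s^2+12s+10}{5}\ge2\sqrt7\,s\,(1-a).
\]
Multiplying these estimates gives Eq.~(\ref{calibration}). On the set where $W=\frac54$ the derivative of $U(W(r))$ vanishes almost everywhere, and there $(rU)'=\frac14=L(\frac12)\ge L(a)$.

Eqs.~(\ref{excess}) and (\ref{calibration}) say that $r(1-a+U)-M_p(r)$ is nondecreasing for $r>r_0$. It tends to zero as $r\downarrow r_0$, so it is nonnegative. Far outside the star $y=0$ and $a=\alpha>\frac12$, and there
\[
M_p\le r(1-a)(1+a)=2M.
\]
This proves Eq.~(\ref{fluid}). We have not determined the best constant for fluids. A static star of constant density obeys Eq.~(\ref{flrw}) with $\cos\chi_o>\frac13$, so that constant lies between $1.64$ and $2$.

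One might suspect that the assumption $p\ge0$ is a technical convenience. It is not, as we can show with a long throat like those of nearly extremal charged bodies \cite{bonnor}. Fix a unit of length, let $0<\lambda<\frac34$, and take $y=-e$ with
\[
\begin{array}{llll}
e=3\lambda r^2, & q=-e, & x=\lambda r^2 & \mbox{for } 0\le r\le1,\\[3pt]
e=3\lambda/r^2, & q=e, & x=\lambda\left(4/r-3/r^2\right) & \mbox{for } 1<r\le6.
\end{array}
\]
This solves Eq.~(\ref{xy}), and $x\le\frac43\lambda<1$. Continue past $r=6$ with the constant values $e=q=\lambda/12$. Then $x$ decreases from $\frac{7}{12}\lambda<\frac{7}{16}$, and while $-e\le y\le0$ we have $ry'\ge2e-\frac12\kappa^2xe>e$. So $y$ rises to zero at some $R<6\exp(1)<17$, where we attach the vacuum. This static body obeys the dominant energy condition and $p+2p_T\le2\rho$, and it has $M=\frac12Rx(R)<4$. But as $\lambda\uparrow\frac34$, $\kappa$ increases to $|1-\frac{3}{2r}|^{-1}$ on $1\le r\le6$, which is not integrable. By monotone convergence $M_p\to\infty$. Thus, with radial tension there is no bound at all.

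Other assumptions can be relaxed. If the integrations leading to Eqs.~(\ref{virial}) and (\ref{weighted}) stop at a radius inside the body, the boundary terms $r\kappa y$ and $r\kappa y\psi$ have the favorable sign. So Eqs.~(\ref{main})--(\ref{dec}) hold for the matter within every centered sphere that encloses some mass. If instead the matter forms a shell strictly outside a black hole of mass $M_\bullet$, the derivation of Eq.~(\ref{virial}) is unchanged and yields
\[
M_p^3\le(M-M_\bullet)^2\left(M_p+2\Sigma\right).
\]
Equality is now possible, and occurs precisely when $p=0$ and $m/r$ is constant throughout the matter. These are the same self-similar shells that saturate the lower compactness bound of Andr\'easson and Riojas \cite{ar}.

The number $\sqrt{8/9}$ in Eq.~(\ref{gas}) is well known as the energy per unit rest mass of a test particle on the innermost stable circular orbit of the Schwarzschild geometry \cite{wald}. For Einstein clusters, whose binding energy was studied in \cite{einstein,zapolsky}, it can be read off from $dM_0/dm$ above. What Eq.~(\ref{gas}) adds is that no static spherical arrangement of orbits or mixture of species binds more tightly, however strong its self-gravity. For example, the FLRW dust ball has $M_0=M_p$, and the ratio (\ref{flrw}) exceeds $\sqrt{9/8}$ once $\chi_o\ge0.45$. No static spherical body of free particles has the same rest mass and dynamic mass as such a ball.

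At the other extreme, Eq.~(\ref{main}) gives $M_p/M-1<\Sigma/M_p$, which for free particles is the energy-weighted mean of $\beta^2$. For speeds of $10^3$ km/s this is about $10^{-5}$. That makes quantitative the observation in \cite{missing} that the static form of contextuality is too small to account for astronomical missing mass. It does not bear on the further forms of contextuality proposed there, and none of our bounds is asserted for rotating or nonspherical bodies.

Thus, for static spherical matter free of radial tension, the ``mystery'' associated with $G$ has an exact size, as does the one associated with $h$. We obtained it from Einstein's equations, so it stands whether or not one takes NPRF as its explanation. Observers inside and outside such a body must disagree about its mass. If the dominant energy condition holds, they can disagree by any factor between $1$ and $\sqrt5$, and by no other.

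\begin{table}[p]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Matter & Ratio & Earlier bound & This essay & Sharp?\\
\hline
$p+2p_T\le\Omega\rho$ & $M_p/M$ & $1+2\Omega$ & $\sqrt{1+2\Omega}$ & yes\\
Free particles & $M_p/M$ & $3$ & $\sqrt3$ & yes\\
Free particles & $M_0/M$ & $3$ & $\sqrt{9/8}$ & yes\\
Dominant energy & $M_p/M$ & $\approx5.2$ & $\sqrt5$ & yes\\
Perfect fluid & $M_p/M$ & $3+2\sqrt2$ & $2$ & not claimed\\
\hline
\end{tabular}
\caption{\textbf{The size of the contextuality of mass.} All entries are upper bounds for static spherical bodies with $\rho\ge0$ and $p\ge0$. The earlier bounds are those implied by the sharp limits on $2m/r$ in \cite{andreasson,ks,bondi} through $M_0\le M_p\le M\sup\kappa$. They overestimate the ratio because a body cannot keep most of its mass near the maximal compactness. The sharp values are approached by Einstein clusters in which almost all of the mass has the same $2m/r$, namely $\frac23$ for $\sqrt3$, $\frac13$ for $\sqrt{9/8}$, and $\frac45$ for $\sqrt5$. In the last case the tangential stress is too large to come from free particles, and ``cluster'' means only that $p=0$.} \label{summary}
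\end{center}
\end{table}

\clearpage

\end{document}
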